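\documentclass[runningheads,a4paper]{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\sharpP}{\mathrm{\#P}}

\begin{document}
\mainmatter
\title{A Degree Dichotomy for Combining Middle Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An integer is top modulo $2^k$ if its residue lies in the upper half of $\{0,\dots,2^k-1\}$. In their study of the counting class $\MP$, Green, K\"obler, Regan, Schwentick and Tor\'an asked for the minimum degree of an integer-valued polynomial $p(x,y)$ which is top modulo a suitable $2^t$ exactly when $x$ and $y$ are both top modulo $2^k$. We show that the answer is $\Theta(2^k)$, and that the least possible degree per variable is exactly $2^{k-1}$. More generally, a Boolean combination of top bits has degree at most~1 if it involves at most one argument, and exponential degree otherwise. We also show that degree $2^{\sqrt m(\log m)^{O(1)}}$ is enough when the arguments have at most $m$ bits.
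\end{abstract}

\section{Introduction}

Toda~\cite{Toda} proved that a single call to a $\sharpP$ function decides any language of the polynomial hierarchy. His algorithm needs only one binary digit of the answer. This observation led to the class $\MP$, for ``middle bit'', of the languages decided by one digit of a $\sharpP$ function~\cite{RS,GKRST}. The class contains $\PP$, $\oplus\mathrm{P}$ and the polynomial hierarchy, and it is closed under complement. Its circuit analogue contains $\mathrm{ACC}$~\cite{GKRST}. It is not known whether $\MP$ is closed under intersection, that is, whether the conjunction of two digits of counting functions is again one digit of a counting function.

For $\PP$, closure under intersection was proved by substituting the two counts into a polynomial of low degree~\cite{BRS}. Green, K\"obler, Regan, Schwentick and Tor\'an proposed the same approach for $\MP$ and isolated the arithmetic problem to which it leads. Write $\tp_k(n)=1$ if $n \bmod 2^k\ge 2^{k-1}$, and $\tp_k(n)=0$ otherwise.

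\begin{question}[\cite{GKRST}]\label{q}
As a function of $k$, what is the minimum degree of an integer-valued polynomial $p(x,y)$ such that, for some $t$ polynomial in $k$ and all $x,y$,
\begin{equation}\label{eq:and}
\tp_t(p(x,y))=\tp_k(x)\wedge\tp_k(y)\,?
\end{equation}
\end{question}

An explicit solution of degree polynomial in $k$ would show that $\MP$ is closed under intersection. The product $\binom{x}{2^{k-1}}\binom{y}{2^{k-1}}$ is a solution of total degree $2^k$. According to~\cite{GKRST}, Odlyzko and Coster found smaller solutions, all still of exponential degree. We are not aware of any earlier superpolynomial lower bound.

\subsection*{Main Contributions}

We answer Question~\ref{q} in a more general setting, with real coefficients and an arbitrary Boolean function in place of the conjunction. For $u\in\R$ put
$$\bit(u)=\lfloor 2u\rfloor \bmod 2,$$
so that $\tp_k(n)=\bit(n/2^k)$.

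\begin{definition}
A polynomial $P\in\R[x_1,\dots,x_r]$ \emph{represents} $g:\{0,1\}^r\to\{0,1\}$ \emph{at level} $k$ if
$$\bit(P(x))=g(\tp_k(x_1),\dots,\tp_k(x_r))\qquad\text{for all }x\in\N^r.$$
The \emph{individual degree} of $P$ is $\max_i\deg_{x_i}P$. We denote by $\delta_k(g)$ the least individual degree of a polynomial representing $g$ at level $k$.
\end{definition}

Call $g$ \emph{affine} if it is a sum modulo 2 of some of its variables and a constant.

\begin{theorem}[Main Theorem]\label{main}
Let $g$ be a Boolean function and let $k\ge2$.
\begin{enumerate}
\item If $g$ depends on at most one variable, then $\delta_k(g)\le1$.
\item If $g$ is affine and depends on at least two variables, then $2^{k-2}\le\delta_k(g)\le2^{k-1}$.
\item If $g$ is not affine, then $\delta_k(g)=2^{k-1}$.
\end{enumerate}
\end{theorem}

If $p$ satisfies~(\ref{eq:and}), then $p/2^t$ represents the conjunction, which is not affine. Together with the solution given above, this yields the following answer.

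\begin{corollary}\label{answer}
Whatever the value of $t$, a solution of~(\ref{eq:and}) has degree at least $2^{k-1}$ in $x$ or in $y$, and this bound is attained. The minimum total degree in Question~\ref{q} lies between $2^{k-1}$ and $2^k$.
\end{corollary}

The proof compares a shift of the arguments with the shift of half its length. On polynomials of low degree, a long shift is congruent to the identity modulo~2. We exploit this as in Minkowski's argument on elements of finite order in congruence subgroups~\cite{Mink}.

Question~\ref{q} asks for more than the application to $\MP$ requires, since a counting function takes values of bounded length on inputs of a given size. Our second result shows that this restriction lowers the degree.

\begin{theorem}\label{bounded}
Fix integers $r,a\ge1$. There is a constant $c$ with the following property. Let $m\ge2$, and let $C$ be a Boolean circuit of depth at most $a$ and size at most $m^a$, with unbounded fan-in, which reads the digits of $r$ integers of $m$ bits. Then there are an integer $t$ and a polynomial $p\in\N[x_1,\dots,x_r]$, with coefficients smaller than $2^t$, such that
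$$\tp_t(p(x))=C(x)\qquad\text{for all }x\in\{0,\dots,2^m-1\}^r,$$
and both $t$ and $\deg p$ are at most $2^{O(\sqrt m\,\log^c m)}$.
\end{theorem}

For $k=m$, a conjunction thus needs degree $2^{k-1}$ on all integers, and only subexponential degree on integers of $k$ bits. We do not know whether polynomial degree is possible in the second case. In particular, we do not settle whether $\MP$ is closed under intersection.

The closest earlier work to Theorem~\ref{bounded} is that of Bhrushundi, Hosseini, Lovett and Rao~\cite{BHLR} on approximation by real polynomials modulo 1. We use their method of averaging probabilistic polynomials. We also eliminate prime moduli one at a time, as in the simulations of $\mathrm{ACC}$ in~\cite{Yao,BT,GKRST}. These tools are applied here to the residues of the arguments modulo small primes, and the bound on the arguments makes it possible to multiply conditions belonging to different primes.

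\subsection*{Organization of the Paper and Additional Results}

Section~\ref{prelim} fixes notation, gives a normal form for representations, and disposes of the upper bounds in Theorem~\ref{main} (Remark~\ref{easy}). Section~\ref{halving} contains the lemma on which both lower bounds rest. Non affine functions are treated in Section~\ref{nonaffine}. There we also extend the bound to circuits which are not symmetric in their inputs (Corollary~\ref{circuits}). Section~\ref{affine} treats affine functions and finishes the proof of Theorem~\ref{main}. Section~\ref{boundedsec}, which is independent of Sections~\ref{halving} to~\ref{affine}, proves Theorem~\ref{bounded}.

\section{Preliminaries}\label{prelim}

\subsection{Integer-valued polynomials and differences}

A polynomial is \emph{integer-valued} if it takes integer values on $\N^r$. By Newton's interpolation formula, such a polynomial $Q$ is an integer combination of products $\prod_i\binom{x_i}{a_i}$ with $a_i\le\deg_{x_i}Q$. We call $Q$ \emph{even} (respectively \emph{odd}) if all its values on $\N^r$ are even (respectively odd) integers.

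Let $e_i$ be the $i$-th unit vector, and put
$$\Delta_{i,h}P(x)=P(x+he_i)-P(x).$$
This operator lowers the degree in $x_i$ and does not raise the degree in any other variable. Vandermonde's identity gives
\begin{equation}\label{eq:vdm}
\binom{x+h}{a}-\binom{x}{a}=\sum_{j=1}^{a}\binom hj\binom{x}{a-j}.
\end{equation}

\begin{lemma}\label{even}
Let $h$ be a power of 2. If $Q$ is integer-valued and $\deg_{x_i}Q<h$, then $\Delta_{i,h}Q$ is even.
\end{lemma}
\begin{proof}
The coefficient $\binom hj$ is even for $0<j<h$. Apply~(\ref{eq:vdm}) to each term of the Newton expansion of $Q$.\qed
\end{proof}

\subsection{Representations}

The value $\bit(u)$ depends only on $u$ modulo 1, and
\begin{equation}\label{eq:anti}
\bit(u+1/2)=1-\bit(u).
\end{equation}
Until the end of Section~\ref{affine} we write $H=2^{k-1}$. Adding $H$ to an integer changes its bit $\tp_k$, and adding $2H$ preserves it.

We say that $P$ is \emph{dyadic} if all its coefficients, except possibly the constant one, are rationals whose denominators are powers of 2. In that case $\Delta_{i,h}P$ is integer-valued for every sufficiently large power of two $h$.

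\begin{lemma}\label{dyadic}
If $g$ has a representation at level $k$, then it has a dyadic representation at level $k$ with the same individual degree.
\end{lemma}
\begin{proof}
Let $P$ be a representation, and let $P_j$ be its homogeneous part of degree $j$. For $v\in\N^r$, the sequence $\bit(P(2^knv))$, $n\in\N$, is constant. By Weyl's theorem~\cite{Weyl}, a univariate polynomial with an irrational coefficient in positive degree has values dense modulo 1. Hence $P_j(v)$ is rational for all $j\ge1$ and all $v$. By interpolation, $P_j$ has rational coefficients for $j\ge1$.

Choose a positive integer $q\equiv1\pmod{2^k}$ divisible by the odd parts of the denominators of these coefficients. Then $P(qx)$ is dyadic. It represents $g$ because $\tp_k(qn)=\tp_k(n)$.\qed
\end{proof}

\begin{remark}\label{easy}
The polynomials $0$, $1/2$, $x_i/2^k$ and $x_i/2^k+1/2$ represent all functions of at most one variable. For a general $g$, let $G$ be a multilinear integer polynomial congruent to $g$ modulo 2 on $\{0,1\}^r$. Lucas's theorem gives $\binom nH\equiv\tp_k(n)\pmod2$. Therefore $\frac12G\bigl(\binom{x_1}H,\dots,\binom{x_r}H\bigr)$ represents $g$, and $\delta_k(g)\le H$.
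\end{remark}

Only the two lower bounds of Theorem~\ref{main} remain to be proved.

\section{Halving a period}\label{halving}

Suppose that a polynomial of low degree has period $2h$ modulo 1. The next lemma shows that a shift by $h$ then changes each of its values by $0$ or by $1/2$.

\begin{lemma}\label{half}
Let $h$ be a power of 2, and let $P$ be a real polynomial with $\deg_{x_i}P<h$.
\begin{enumerate}
\item If $\Delta_{i,2h}P$ is integer-valued, then so is $2\Delta_{i,h}P$.
\item If $\Delta_{i,2h}P$ is odd, then so is $2\Delta_{i,h}P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the space of real polynomials of degree less than $h$ in $x_i$. On this space the operator $L=\frac12\Delta_{i,h}$ satisfies $L^h=0$. By Lemma~\ref{even}, it maps integer-valued polynomials to integer-valued polynomials. We have
$$\Delta_{i,2h}=(1+\Delta_{i,h})^2-1=(1+L)\cdot2\Delta_{i,h}.$$
Putting $Q=\Delta_{i,2h}P$ and inverting $1+L$, we obtain
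$$2\Delta_{i,h}P=Q-LQ+L^2Q-\dots+(-L)^{h-1}Q.$$
This proves the first claim. If $Q=1+2Q'$ with $Q'$ integer-valued, then $L^jQ=2L^jQ'$ is even for every $j\ge1$. This proves the second.\qed
\end{proof}

A change of $1/2$ always changes the bit. We can therefore reduce the period of a representation step by step.

\begin{lemma}\label{flip}
Let $P$ be a dyadic representation of $g$ at level $k$, of individual degree less than $H$. For each $i$, the polynomial $Q_i=2\Delta_{i,H}P$ is integer-valued. Moreover, for $x\in\N^r$ and $b=(\tp_k(x_1),\dots,\tp_k(x_r))$,
\begin{equation}\label{eq:deriv}
Q_i(x)\equiv g(b\oplus e_i)+g(b)\pmod 2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $h\ge H$ be the least power of 2 for which $\Delta_{i,2h}P$ is integer-valued. It exists because $P$ is dyadic. By Lemma~\ref{half}, $2\Delta_{i,h}P$ is integer-valued. By~(\ref{eq:anti}), its value at $x$ is odd if and only if
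$$\bit(P(x+he_i))\ne\bit(P(x)).$$

Suppose that $h\ge2H$. The shift by $h$ preserves all top bits, so this inequality never holds. Then $\Delta_{i,h}P$ is integer-valued, contrary to the minimality of $h$. Hence $h=H$. The shift by $H$ replaces $b$ by $b\oplus e_i$, which gives~(\ref{eq:deriv}).\qed
\end{proof}

\section{Non affine functions}\label{nonaffine}

\begin{theorem}\label{thm:nonaffine}
If $\delta_k(g)<2^{k-1}$, then $g$ is affine.
\end{theorem}
\begin{proof}
By Lemma~\ref{dyadic}, $g$ has a dyadic representation of individual degree less than $H$. Let $Q_i$ be as in Lemma~\ref{flip}. It is integer-valued and has individual degree less than $H$. By Lemma~\ref{even}, its parity does not change when $H$ is added to any one variable. Thus $Q_i(Hb)\equiv Q_i(0)\pmod2$ for every $b\in\{0,1\}^r$.

The vector of top bits of $Hb$ is $b$. So~(\ref{eq:deriv}) shows that $g(b\oplus e_i)\oplus g(b)$ does not depend on $b$. Since this holds for every $i$, the function $g$ is affine.\qed
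\end{proof}

For a given output position $t$, a solution of low degree already fails on a finite range.

\begin{corollary}\label{range}
Let $t\ge1$, and let $p(x,y)$ be integer-valued of individual degree less than $2^{k-1}$. Then~(\ref{eq:and}) fails for some $0\le x,y<2^{t+k}$.
\end{corollary}
\begin{proof}
Put $n=2^{t+k}$. For $0<j<H$, the identity $j\binom nj=n\binom{n-1}{j-1}$ shows that $2^t$ divides $\binom nj$. By~(\ref{eq:vdm}), $p$ modulo $2^t$ has period $n$ in each variable. So does the right-hand side of~(\ref{eq:and}). If~(\ref{eq:and}) held on the stated range, it would hold on $\N^2$, contradicting Theorem~\ref{thm:nonaffine}.\qed
\end{proof}

A counting machine can inspect individual computation paths, and need not be a function of the two counts alone. For fixed $k$ and $t$ this freedom does not help. We remove it by the usual Ramsey symmetrization (compare~\cite{BBR}). Below, $|u|$ is the number of ones in $u$.

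\begin{corollary}\label{circuits}
For all $k\ge2$ and $t\ge1$ there is an $N_0$ such that the following holds for $N\ge N_0$. If an integer polynomial $F$ satisfies
$$\tp_t(F(u,v))=\tp_k(|u|)\wedge\tp_k(|v|)\qquad\text{for all }u,v\in\{0,1\}^N,$$
then $\deg F\ge2^{k-1}$.
\end{corollary}
\begin{proof}
Suppose that $\deg F<H$. We may take $F$ multilinear. Colour each pair $(A,B)$ of subsets of $\{1,\dots,N\}$ with $|A|,|B|<H$ by the coefficient of $\prod_{i\in A}u_i\prod_{j\in B}v_j$ modulo $2^t$. Apply the product Ramsey theorem~\cite{GRS} once for each pair of cardinalities. If $N$ is large enough, we obtain sets $U,V$ of size $2^{t+k}$ such that, for $A\subseteq U$ and $B\subseteq V$, the colour is a number $c_{|A|,|B|}$ depending only on $|A|$ and $|B|$.

Set the variables outside $U$ and $V$ to 0. Then
$$F(u,v)\equiv\sum_{i,j<H}c_{i,j}\binom{|u|}{i}\binom{|v|}{j}\pmod{2^t},$$
which contradicts Corollary~\ref{range}.\qed
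\end{proof}

\section{Affine functions with at least two variables}\label{affine}

For an affine function, equation~(\ref{eq:deriv}) gives no contradiction. We obtain one by halving the shift once more.

\begin{theorem}\label{thm:affine}
Let $k\ge2$. If $g$ is affine and depends on at least two variables, then $\delta_k(g)\ge2^{k-2}$.
\end{theorem}
\begin{proof}
Say that $g$ depends on its first two variables. Put $h=H/2$, and suppose that $P$ is a dyadic representation of individual degree less than $h$.

Let $i\in\{1,2\}$. Flipping the $i$-th variable always changes $g$, so $\Delta_{i,2h}(2P)$ is odd by Lemma~\ref{flip}. The second part of Lemma~\ref{half}, applied to $2P$, shows that $A_i=4\Delta_{i,h}P$ is odd. Write $A_i=1+2B_i$, where $B_i$ is integer-valued of individual degree less than $h$. By Lemma~\ref{even}, all values of $\Delta_{j,h}A_i=2\Delta_{j,h}B_i$ are divisible by 4, for every $j$. Hence there is a sign $\varepsilon_i\in\{1,-1\}$ with $A_i\equiv\varepsilon_i\pmod4$ on the grid $h\N^r$.

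Put $u=P(0)$. Modulo 1, the values of $P$ at $0$, $he_1$, $he_2$ and $he_1+he_2$ are
$$u,\qquad u+\frac{\varepsilon_1}4,\qquad u+\frac{\varepsilon_2}4,\qquad u+\frac{\varepsilon_1+\varepsilon_2}4 .$$
Since $h<H$, these four points have the same top bits, so the four values must have the same bit. But if $\varepsilon_1=\varepsilon_2$, the first and the last differ by $1/2$. If $\varepsilon_1\ne\varepsilon_2$, the two middle ones differ by $1/2$. Both cases contradict~(\ref{eq:anti}).\qed
\end{proof}

Theorem~\ref{main} follows from Remark~\ref{easy} and Theorems~\ref{thm:nonaffine} and~\ref{thm:affine}.

\section{Arguments of bounded length}\label{boundedsec}

We now prove Theorem~\ref{bounded}. Put $\Omega=\{0,\dots,2^m-1\}^r$, and write $\|u\|$ for the distance from $u$ to the nearest integer. Implied constants may depend on $r$ and $a$.

A \emph{probabilistic polynomial} for a Boolean function, of degree $d$ and error $\varepsilon$, is a random polynomial over $\mathbb F_2$ of degree at most $d$ which gives the correct value at each fixed input with probability at least $1-\varepsilon$. We use three known facts.
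\begin{itemize}
\item[(i)] A circuit of size $S$ and constant depth $h$ has a probabilistic polynomial of error $\varepsilon$ and degree $O(\log(S/\varepsilon))^h$ (Razborov~\cite{Raz}).
\item[(ii)] A symmetric function of $n$ bits has a probabilistic polynomial of error $\varepsilon$ and degree $O(\sqrt{n\log(1/\varepsilon)})$ (Alman and Williams~\cite{AW}).
\item[(iii)] Comparison and subtraction of $n$-bit integers, and the sum of $O(\log n)$ such integers, have circuits of constant depth and polynomial size (see~\cite{Vol}).
\end{itemize}

We also need the following standard form of modulus amplification.

\begin{lemma}\label{amp}
Let $q$ be a prime and $e\ge1$. Every function $\varphi:\N\to\Z$ of period $q$ is congruent modulo $q^e$ to an integer-valued polynomial of degree less than $qe$.
\end{lemma}
\begin{proof}
Let $T$ be the shift by 1 and $\Delta=T-1$. We have $(T-1)^q\equiv T^q-1\pmod q$, and $T^q$ is the identity on functions of period $q$. So $\Delta^q$ maps each such integer function to $q$ times another one. Hence $q^e$ divides $\Delta^j\varphi$ for $j\ge qe$. Truncate Newton's formula $\varphi(n)=\sum_j\Delta^j\varphi(0)\binom nj$ before the term $j=qe$.\qed
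\end{proof}

Let $q_1<\dots<q_m$ be the first $m$ primes, and put $B=q_m=O(m\log m)$. An \emph{indicator} is a function of the form $[x_\ell\equiv\alpha \bmod q_i]$, with values in $\{0,1\}$. There are at most $rmB$ indicators. We first approximate the circuit by a polynomial in the indicators.

\begin{lemma}\label{residues}
There is a real polynomial $F$ in the indicators, of degree at most $d=O(\sqrt m\,\log^{O(1)}m)$, such that
$$\bigl\|F(x)-\tfrac14-\tfrac12C(x)\bigr\|\le\tfrac1{16}\qquad\text{for all }x\in\Omega.$$
\end{lemma}
\begin{proof}
Let $M=q_1\cdots q_m\ge2^m$. For $0\le z<2^m$, let $Z_i$ be the unique multiple of $M/q_i$ in $[0,M)$ which is congruent to $z$ modulo $q_i$. By the Chinese remainder theorem,
$$z=Z_1+\dots+Z_m-jM\qquad\text{for some }0\le j<m.$$
Each binary digit of $Z_i$ is a function of $z\bmod q_i$, and hence a sum of indicators when $z$ is one of the arguments $x_\ell$.

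Let $s_b$ be the number of indices $i$ for which the digit of weight $2^b$ of $Z_i$ is~1. Each digit $s_{b,f}$ of $s_b$ is a symmetric function of $m$ digits of the $Z_i$. We have
$$Z_1+\dots+Z_m=\sum_{0\le f\le\log_2m}\ \sum_b s_{b,f}\,2^{b+f},$$
a sum of $O(\log m)$ integers whose digits are the $s_{b,f}$. By~(iii), a circuit of constant depth and polynomial size computes this sum from the $s_{b,f}$, finds $j$ by comparison with the multiples of $M$, and recovers $z$.

Do this for each argument. Then $C(x)$ is computed by a circuit of constant depth and polynomial size from $w=m^{O(1)}$ symmetric functions, each of $m$ inputs, where every input is a sum of indicators. Apply~(ii) with error $1/(40w)$ to each symmetric function, apply~(i) with error $1/40$ to the outer circuit, and compose. This gives a probabilistic polynomial for $C$ in the indicators, of error $1/20$ and degree $O(\sqrt m\,\log^{O(1)}m)$.

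Let $K$ be the least power of 2 with $K\ge100rm$, and draw $K$ independent samples. By Hoeffding's inequality, the probability that more than $K/8$ of them are wrong at a fixed $x$ is at most
$$\exp\bigl(-2K(\tfrac18-\tfrac1{20})^2\bigr)<2^{-rm}.$$
We can therefore fix samples $R_1,\dots,R_K$ of which at most $K/8$ are wrong at each $x\in\Omega$. Regard them as integer polynomials with coefficients 0 and 1.

Lemma~\ref{amp} with $q=2$ gives a polynomial $A$ of degree $O(\log K)$ such that $A(n)\equiv(n\bmod2)\pmod{2K}$ for all $n\in\N$. Put
$$F=\frac14+\frac1{2K}\sum_{i=1}^KA(R_i).$$
Modulo 1, $F(x)-\frac14$ is half the proportion of the $R_i(x)$ which are odd. This proportion is within $1/8$ of $C(x)$.\qed
\end{proof}

The monomials of $F$ mix different primes. The next lemma turns them into ordinary polynomials in $x$, one factor at a time. This is where the bound on the arguments is essential.

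\begin{lemma}\label{product}
Let $P$ be a real polynomial of total degree at most $D$, where $D\ge1$, and let $\chi$ be an indicator. There is a real polynomial $P'$ of total degree at most $D\,(1+B(r+m+1))$ such that
$$\|P'(x)-\chi(x)P(x)\|\le2^{-D}\qquad\text{for all }x\in\Omega.$$
\end{lemma}
\begin{proof}
Let $q\le B$ be the prime of $\chi$, and put $e=D(r+m+1)$. Round each coefficient of $P$ to a multiple of $q^{-e}$, and call the result $\widetilde P$. There are at most $(D+1)^r\le2^{rD}$ monomials, each at most $2^{mD}$ on $\Omega$. Hence $|P-\widetilde P|\le2^{(r+m)D}q^{-e}\le2^{-D}$ on $\Omega$.

By Lemma~\ref{amp}, there is an integer-valued polynomial $I$ of degree less than $qe$ with $I\equiv\chi\pmod{q^e}$. Since $q^e\widetilde P$ has integer coefficients, $(I-\chi)\widetilde P$ takes integer values. So $P'=I\widetilde P$ has the required properties.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{bounded}]
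Take $F$ and $d\ge1$ from Lemma~\ref{residues}. The polynomial $F$ has at most $W=(rmB+1)^d$ monomials. Put $D_0=\lceil\log_2(16dW)\rceil$.

Consider a term $\gamma\,\chi_1\cdots\chi_s$ of $F$, with $s\le d$. Start from the constant polynomial $\gamma$, with degree bound $D_0$, and apply Lemma~\ref{product} successively to $\chi_1,\dots,\chi_s$. Multiplying by a number in $\{0,1\}$ does not increase distances modulo 1. The final error is thus at most $d\,2^{-D_0}\le1/(16W)$. Summing over the terms, we obtain a real polynomial $P$ with $\|P-F\|\le1/16$ on $\Omega$. Its total degree is at most
$$D=D_0\,(1+B(r+m+1))^d=2^{O(d\log m)}.$$

Let $t=D(r+m)+4$. Rounding the coefficients of $P$ to multiples of $2^{-t}$ changes its values on $\Omega$ by at most $1/16$. Multiply the rounded polynomial by $2^t$, and replace each coefficient by its residue in $\{0,\dots,2^t-1\}$. This gives a polynomial $p$ with nonnegative integer coefficients such that
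$$\bigl\|2^{-t}p(x)-\tfrac14-\tfrac12C(x)\bigr\|\le\tfrac3{16}<\tfrac14\qquad\text{for all }x\in\Omega.$$
Hence $\tp_t(p(x))=C(x)$.\qed
\end{proof}

Since $p$ has nonnegative coefficients, substituting counting functions into it gives a counting function.

\begin{corollary}
Let two languages of $\MP$ be defined by $\sharpP$ functions whose values on inputs of length $n$ have at most $m=m(n)$ bits. Their intersection is decided by one digit of the number of accepting paths of a nonuniform nondeterministic machine running in time $2^{O(\sqrt m\,\log^c m)}\,n^{O(1)}$, for an absolute constant $c$.
\end{corollary}
\begin{proof}
For each of the $m^2$ pairs of digit positions, Theorem~\ref{bounded} gives a polynomial $p$ for the conjunction of these two digits, and an output position $t$. Supply them all as advice. The machine computes the two positions for its input and selects the corresponding $p$. It guesses a monomial $x^iy^j$ and a nonnegative integer smaller than its coefficient. It then guesses $i$ paths of the first machine and $j$ paths of the second, and accepts if all of them accept. The number of accepting paths is the value of $p$ at the two counts.\qed
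\end{proof}

\end{document}
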